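\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\rcr}{\mathrm{cr}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\st}{\mathrm{st}}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\br}{br}

\title[Large $\cL$-invariants over $p$-adic fields]{Reductions and congruences of semi-stable representations with large $\cL$-invariants over $p$-adic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be any finite extension of $\Q_p$, with $p=2$ allowed. We show that a 2-dimensional semi-stable representation of $G_K$ with large $\cL$-invariants is congruent, modulo an explicit power of $p$, to the crystalline representation obtained by forgetting its monodromy. For tamely ramified $K$, the depth of the congruence is optimal up to a term logarithmic in the weights. For $K=\Q_p$, we extend the theorem of Bergdall, Levin and Liu to $p=2$ and to all powers of $p$, and improve their bound for $k\geq p+3$.
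\end{abstract}
\maketitle

\section{Introduction}

Let $p$ be a prime and $K$ a finite extension of $\Q_p$, with absolute Galois group $G_K$. This article concerns 2-dimensional semi-stable, non-crystalline representations of $G_K$ whose $\cL$-invariants are large. Bergdall, Levin and Liu \cite{BLL} computed their reductions for $K=\Q_p$ and $p$ odd. We treat every $K$ and every $p$, work modulo arbitrary powers of $p$, and prove a converse.

\subsection{Main result}
Normalize the valuation by $v_p(p)=1$. Let $e$ be the ramification index of $K$, let $q=p^f$ be the size of its residue field, and let $K_0$ be its maximal unramified subfield, with Frobenius $\mathrm{Fr}$. Coefficients lie in a finite extension $F$ of $\Q_p$, which contains the conjugates of $K$ and which we enlarge freely. The letters $\tau$ and $\sigma$ denote embeddings $K\to F$ and $K_0\to F$.

Let $V$ be a 2-dimensional semi-stable, non-crystalline $F$-representation of $G_K$ with Hodge--Tate weights $0<h_\tau$. Then $D=D_{\st}^*(V)$ is a sum of planes $D_\sigma$, each with a basis $(d_1,d_2)$ in which
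\[
\varphi^f=\begin{pmatrix}q\alpha&0\\0&\alpha\end{pmatrix},\qquad
N=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad
\Fil^{h_\tau}D_\tau=F(d_1+\cL_\tau d_2)\quad(\tau|_{K_0}=\sigma).
\]
We assume that all $\cL_\tau$ lie in $F^\times$. Replacing $N$ by $0$ then gives the filtered module of a crystalline representation $V^{\rcr}$.

For real $n>0$, two representations are \emph{congruent modulo $p^n$} if they have stable lattices that are isomorphic modulo the ideal $\{v_p\geq n\}$. Their semi-simplified reductions, written with a bar, then agree.

Define $j_\sigma(\tau)\in\{0,\dots,f-1\}$ by $\tau|_{K_0}=\sigma\circ\mathrm{Fr}^{j_\sigma(\tau)}$, and put
\[
|h|=\sum_\tau h_\tau,\qquad r_\sigma=\sum_\tau p^{j_\sigma(\tau)}h_\tau,\qquad
H_\sigma=\frac1e\Bigl(\frac{|h|}{2}-\frac{r_\sigma}{q+1}\Bigr),\qquad H=\max_\sigma H_\sigma .
\]
Fix a uniformizer $\pi$ of $K$. Let $\delta_K$ be the maximum of $v_p(\tau(\pi)/\tau'(\pi)-1)$ over $\tau\neq\tau'$ that agree on $K_0$, with $\delta_K=0$ if $e=1$. Thus $\delta_K=0$ whenever $K$ is tamely ramified.

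\begin{thm}\label{thm:main}
Suppose that $n>0$ and that, for every $\tau$,
\[
v_p(\cL_\tau)\leq -n-H-\delta_K|h|-2\log_p|h|-5 .
\]
Then $V$ and $V^{\rcr}$ are congruent modulo $p^n$. In particular $\overline V\cong\overline V{}^{\rcr}$. If $\cL_\tau$ depends only on $\tau|_{K_0}$, the term $\delta_K|h|$ may be omitted.
\end{thm}

We say that $V$ is \emph{aligned at $\sigma$} if $H_\sigma>f/2$ and $\cL_\tau=p^{j_\sigma(\tau)}\cL$ for some $\cL\in F^\times$ and all $\tau$. For such $V$ we can name the reduction and bound the depth of a congruence from above. Let $K_2/K$ be the unramified quadratic extension, and let $\omega_{2f}$ be a fundamental character of $G_{K_2}$ attached to an extension of $\sigma$.

\begin{thm}\label{thm:aligned}
Suppose that $V$ is aligned at $\sigma$.
\begin{enumerate}
\item[(a)] $\overline V{}^{\rcr}$ is the semi-simplification of $\Ind_{G_{K_2}}^{G_K}(\omega_{2f}^{r_\sigma}\mu)$ for an unramified character $\mu$. Hence so is $\overline V$ in the range of Theorem \ref{thm:main}.
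\item[(b)] If $V$ is congruent modulo $p^n$ to \emph{any} crystalline representation with the same Hodge--Tate weights, then
\[
n\leq\max\bigl\{0,\,-v_p(\cL)-H_\sigma+\tfrac f2\bigr\}+3\log_p|h|+v_p(e)+10 .
\]
\end{enumerate}
\end{thm}

Whenever $H>f/2$, there are representations aligned at a $\sigma$ with $H_\sigma=H$, for every $\cL\in F^\times$. So for every $K$ and all such weights, the constant $H$ in Theorem \ref{thm:main} is optimal up to $O_K(1+\log|h|)$.

For $K=\Q_p$ the error term can be made smaller. Let $V_{k,\cL}$ be as in \cite{BLL}: it has $h=k-1$ and $\alpha=p^{(k-2)/2}$, and $V_{k,\cL}^{\rcr}=V_{k,\infty}$. Let $\chi$ be the unramified quadratic character of $G_{\Q_{p^2}}$, which is trivial modulo $2$.

\begin{thm}\label{thm:Qp}
Let $p$ be any prime and $k\geq3$, with $(p,k)\neq(2,3),(2,4),(3,3)$. Put
\[
b_k=\frac{k-2}{2}-\frac{k-1}{p+1}+\lfloor\log_p(k-2)\rfloor .
\]
If $v_p(\cL)<-b_k$, then $V_{k,\cL}$ and $V_{k,\infty}$ are congruent modulo $p^{-v_p(\cL)-b_k}$, and $\overline V_{k,\cL}$ is the semi-simplification of $\Ind_{G_{\Q_{p^2}}}^{G_{\Q_p}}(\omega_2^{k-1}\chi)$.
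\end{thm}

In these weights every $V_{k,\cL}$ with $\cL\ne0$ is aligned. So Theorems \ref{thm:aligned}(b) and \ref{thm:Qp} show that the greatest depth to which $V_{k,\cL}$ is congruent to a crystalline representation of weight $k$ is
\[
\max\Bigl\{0,\,-v_p(\cL)-\frac{p-1}{2(p+1)}\,k\Bigr\}+O(\log k).
\]

The earlier results that we know of concern $K=\Q_p$ and odd $p$. The theorem of \cite{BLL} assumes $k\geq4$ and $v_p(\cL)<2-k/2-v_p((k-2)!)$. It leaves $p=2$ open, including the reduction of $V_{k,\infty}$. Conti and Torti \cite{CT} deduced congruences modulo $p^n$ from it by shifting that bound by $n-1$. For $p\geq5$ and $k\leq p+1$, all the reductions are known \cite{BM,GP,CG1}; the bound of \cite{BLL} is then optimal, and ours is weaker by less than $1$. Theorem \ref{thm:Qp} is stronger than the theorem of \cite{BLL} for $k\geq p+3$. It also improves the bound $v_p(\cL)<1-k/2$ that Chitrao and Ghate \cite{CG2} obtained for $k\in[p+5,2p]\cup[2p+6,3p+1]$. A crystalline bound with a similar shape is due to Arsovski \cite{Ar}.

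\begin{rmk}
We do not determine the logarithmic term exactly. In particular, Theorem \ref{thm:aligned}(b) says nothing when $n$ is below its error term, so we do not claim optimality for the reduction modulo $p$ alone. We also do not know whether the term $\delta_K|h|$ is needed.
\end{rmk}

\subsection{Overview of strategy}
As in \cite{BLL}, we regard $V$ as a perturbation of $V^{\rcr}$. We do not use Kisin modules, and $p=2$ needs no special care.

A lattice in a Galois representation gives a norm on its periods on each circle of the Fargues--Fontaine curve. This assigns a size to the operator $N$. In Section \ref{sec:theory} we show that this size controls congruences with crystalline representations in both directions. One direction is a successive approximation. The other uses local class field theory, which shows that the Kummer class of $p$ is never close to a coboundary.

Section \ref{sec:explicit} estimates the size of $N$. The valuations of periods are concave functions of the radius, and Frobenius makes them nearly periodic. The constant $H$ is the extreme value allowed by these two constraints. In Section \ref{sec:reductions}, the reduction of an aligned representation is read off from the leading term of one period.

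\subsection{Global context}
Up to twist, representations like $V$ occur at primes where a Hilbert newform is Steinberg. Over $\Q$, Bergdall and Pollack \cite{BP} conjecture that the valuations of the $\cL$-invariants of weight $k$ newforms equidistribute in $[-\frac{p-1}{2(p+1)}k,0]$, and An \cite{An} has proved cases of this. The left endpoint is the leading term of $-b_k$. Conti and Gr\"af \cite{CGr} study deep congruences between newforms whose $\cL$-invariants lie inside that interval.

Theorem \ref{thm:Qp} also covers examples from \cite[Table 1]{BLL} that lie outside the bound of that article. For $p=3$ we have $b_6=7/4$ and $b_8=9/4$. So it applies to the form of level $51$ and weight $6$ with $v_3(\cL)=-2$, and to those of weight $8$ with $v_3(\cL)=-3$.

\section{Theoretical background}\label{sec:theory}

In this section we attach to a lattice a number that measures $N$, and compare it with the depth of congruences (Propositions \ref{prop:perturb} and \ref{prop:converse}).

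\subsection{Notations}
Let $C^\flat$ be the tilt of $\mathbb C_p$, with its valuation $v_p$. Put $u=[p^\flat]$ and $\xi=u/p-1$. We take $B_{\st}=B_{\mathrm{cris}}[\log u]$ with $N=-d/d\log u$, and embed it in $B_{\dR}$ by $\log u\mapsto L=\log(1+\xi)$. We have $\gamma(\log u)=\log u+\kappa(\gamma)t$, where $\kappa$ is the Kummer cocycle of $p$.

Let $h=\max h_\tau$ and $Z=\sum_{0<i<h}(-1)^{i-1}\xi^i/i$, so that $L-Z\in\Fil^h$. Let $\ell=\lfloor\log_p(h-1)\rfloor$, with $\ell=0$ if $h=1$. We also put
\[
\phi=\varphi^f,\qquad a=|h|/e,\qquad \Delta=\log_p(2|h|)+3 .
\]

Weak admissibility gives $v_p(q\alpha^2)=a$, that is, $v_p(\alpha)=(a-f)/2$. Forgetting $N$ creates one new $F$-stable subobject, spanned by the vectors $d_1$. It has $t_N>0$, and $t_H=0$ because $\cL_\tau\neq0$. So $V^{\rcr}$ exists, by \cite{CF} and \cite[\S3.1.1]{BM}.

For a continuous piecewise affine function $\Phi$, its \emph{break} at $s$ is $\br_s\Phi=\Phi'(s^-)-\Phi'(s^+)$. The step function $\Phi(s)-s\Phi'(s)$ jumps by $s\br_s\Phi$ at $s$. Hence, if $Q>1$ and $\Phi(Qs)=\Phi(s)+a$ near a point $s_0$ that is not a break, then
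\begin{equation}\label{eq:count}
\sum_{s_0<s<Qs_0}s\br_s\Phi=a .
\end{equation}

\subsection{Period rings}
For $s>0$, define $w_s$ on $W(\cO_{C^\flat})[1/p,1/u]$ by
\[
w_s\Bigl(\sum p^m[x_m]\Bigr)=\min_m\,\bigl(m+s\,v_p(x_m)\bigr).
\]
Let $B_I$ be the completion for the $w_s$ with $s$ in a compact interval $I$. Let $B=\varprojlim B_I$, and let $B^+$ be the closure of $W(\cO_{C^\flat})[1/p]$ in $B$. We use the following facts from \cite{FF}.
\begin{itemize}
\item Each $w_s$ is multiplicative and Galois invariant, and $w_s(\varphi x)=w_{ps}(x)$. For $0\neq x\in B$, the function $s\mapsto w_s(x)$ is concave and piecewise affine, with rational slopes and break points. It is non-decreasing if $x\in B^+$.
\item $B/\xi^m=B_{[1,1]}/\xi^m=B_{\dR}^+/\Fil^m$, and $t/\xi$ is a unit of $B_{[1,1]}$. For $1<s<p$, the element $t$ is a unit of $B_{[s,s]}$ with $w_s(t)=1+s/(p-1)$.
\item An element of $B_{[s,p^ms]}$ satisfying $\varphi^mx=p^ix$ in $B_{[s,s]}$ extends to $B$, and $B^{\varphi^m=1}=\Q_{p^m}$. The ring $B_e=B_{\mathrm{cris}}^{\varphi=1}$ is the union of the spaces $t^{-i}B^{\varphi=p^i}$, each of which is complete for $w_1$.
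\end{itemize}
We extend $w_s$ to fractions multiplicatively. Note that $w_s(\xi)=\min\{0,s-1\}$, so $w_1(Z)\geq-\ell$.

Let $F_0$ be the maximal unramified subfield of $F$ and $\F$ its residue field. The ring $B\otimes_{\Q_p}F$ is a product of \emph{factors} $B\otimes_{F_0}F$. On each factor $w_s$ is multiplicative, and is given by the same formula with Teichm\"uller expansions in a uniformizer of $F$. On the product, $w_s$ is the minimum over the factors. Given a lattice in an $F$-vector space $W$, we define $w_s$ on $W\otimes_{\Q_p}B$ as the minimum over coordinates.

Write $x\sim_s y$ if $w_s(x-y)>w_s(x)$. In that case $x$ and $y$ have the same valuations near $s$, hence the same break at $s$. Suppose $w_s(x)$ is affine of slope $\rho$ on an open interval. Teichm\"uller expansions then show that $x\sim_s c[z]$ throughout the interval, where $c\in F^\times$ and $z\in C^\flat\otimes\F$ has valuation $\rho$. We call this the \emph{leading term}. In particular, for irrational $s$, a non-zero element of a factor becomes a unit over $B_{[s,s]}$.

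Part (a) of the next lemma is standard (compare \cite{KL}). We include the proof for the sake of the estimate.

\begin{lemma}\label{lem:rings}
\begin{enumerate}
\item[(a)] Let $I=[s,p^ms]$. For $x\in B_{[s,s]}$ there is $y\in B_I$ with $\varphi^my-y=x$ and $w_{s'}(y)\geq w_s(x)$ for all $s'\in I$.
\item[(b)] For $r\in\xi^{-m}B_{[1,1]}$ there is $x\in B_e$ with $x-r\in B_{\dR}^+$ and $w_1(x)\geq w_1(r)$.
\item[(c)] Let $K'/K$ be finite unramified, and let $1<s<p$. For each $z\in B_{[s,s]}$ there is $\gamma\in G_{K'}$ with
\[
w_s\bigl(\gamma z-z-\kappa(\gamma)t\bigr)\leq w_s(t)+v_p(e).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The element $x$ is a convergent sum of terms $p^i[z]$, each with $w_s\geq w_s(x)$, so we may assume $x=p^i[z]$. If $v_p(z)>0$, take $y=-\sum_{k\geq0}\varphi^{mk}x$. Otherwise take $y=p^i[z^{1/p^m}]y'$, where $y'\in W(\cO_{C^\flat})$ solves $\varphi^my'-[z^{1/p^m-1}]y'=1$. Such a $y'$ exists by successive approximation, since $C^\flat$ is algebraically closed.

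(b) The map $B_{[1,1]}\to\mathbb C_p$ does not decrease valuations. Every element of $\mathbb C_p$ lifts to some $p^i[z]$ of the same valuation with $v_p(z)\geq0$. So we may assume that $r=\sum_{i=1}^m a_i\xi^{-i}$ with $a_i\in W(\cO_{C^\flat})[1/p]$, without decreasing the lower bound $\min w_1(a_i)\geq\nu$, where $\nu$ is the original value of $w_1(r)$.

Take $s<1$ close to $1$. Then $w_{ps}(r)\geq\nu$ and $w_s(r)\geq\nu-\epsilon$, where $\epsilon\to0$ as $s\to1$. By (a), there is $y\in B_{[s,ps]}$ with $\varphi y-y=r-\varphi r$ and $w_1(y)\geq\nu-\epsilon$. Then $x=r+y$ extends to an element of $B_e$ with the required polar part, and $w_1(x)\geq\nu-\epsilon$. The polar part determines $x$ up to $\Q_p$, so compactness lets us take $\epsilon=0$.

(c) Let $m$ be the residue degree of $K'$ and $I=[s,p^ms]$. Call an element small if its valuations on the relevant interval all exceed $v_p(e)$, and use a bar for the quotient by small elements. By (a), we have an exact sequence of discrete $G_{K'}$-modules
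\[
0\longrightarrow A\longrightarrow\overline B_I\xrightarrow{\ \varphi^m-1\ }\overline B_{[s,s]}\longrightarrow0,
\qquad A=\Q_{p^m}/pe\Z_{p^m}.
\]
Suppose the assertion fails for $z$. Dividing by $t$ shows that $\kappa$ becomes a coboundary in $\overline B_{[s,s]}(1)$. The connecting map sends this class to $\pm\kappa\cup\eta$, where $\eta(\gamma)=\gamma x_0-x_0$ and $x_0\in W(\overline\F_p)$ satisfies $\varphi^mx_0-x_0=1$. The character $\eta$ is unramified and sends Frobenius to $1$. By local class field theory \cite[Ch.~XIV]{Se2}, the class $\kappa\cup\eta\in H^2(G_{K'},A(1))=A$ is, up to sign, the normalized valuation of $p$ in $K'$. This is $e$, which is non-zero in $A$. That is a contradiction.
\end{proof}

Using orthogonal bases, (b) extends to $W\otimes_{\Q_p}B$. Likewise (c) extends to a factor $B_{[s,s]}\otimes_{F_0}F$, with $K'=KF_0$.

\subsection{Periods}\label{subsec:periods}
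Let $W$ be the dual of $V$ or of $V^{\rcr}$, and fix a stable lattice $M\subset W$. Since the filtration on $D$ is positive, $D\subset W\otimes B^+[\log u]$ (see \cite[\S3.1]{Be}). For $d\in D_\sigma$, let $\tilde d\in W\otimes_{\sigma,K_0}B^+$ be its constant term in $\log u$.

In the crystalline case $\tilde d=d$. In the semi-stable case $\tilde d_2=d_2$ and $\tilde d_1=d_1+\log u\cdot d_2$, so
\begin{equation}\label{eq:galois}
\gamma\tilde d_1=\tilde d_1+\kappa(\gamma)t\,d_2 .
\end{equation}
Define
\[
\Phi_d(s)=w_s(\tilde d),\qquad \Phi_\wedge(s)=w_s(\tilde d_1\wedge\tilde d_2),\qquad b_\sigma=2\Phi_{d_2}-\Phi_\wedge .
\]
The functions $\Phi$ are concave and non-decreasing, and $\Phi_{\varphi d}(s)=\Phi_d(ps)$.

The group $G_K$ permutes the factors above $\sigma$ transitively. So an invariant element, such as $d_2$ or $\tilde d_1\wedge\tilde d_2$, has the same valuations on each of them. On each factor
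\[
Nx=\frac{x\wedge d_2}{\tilde d_1\wedge d_2}\,d_2,
\]
so $b_\sigma(s)$ is the valuation of the operator $N$ on the circle $s$.

If $\varphi D_\sigma=D_{\sigma^+}$, then $N\varphi=p\varphi N$ gives
\begin{equation}\label{eq:period}
b_\sigma(ps)=b_{\sigma^+}(s)-1,\qquad b_\sigma(qs)=b_\sigma(s)-f .
\end{equation}
The same relation shows that $\varphi(d_1+cd_2)$ is proportional to $d_1+p^{-1}cd_2$.

For $\tau$ above $\sigma$, put $\xi_\tau=[\pi^\flat]-\tau(\pi)\in B\otimes_{K_0,\sigma}F$. It generates $\Fil^1$ on the $\tau$-component of $B_{\dR}^+\otimes_{K_0,\sigma}F$ and is a unit on the others. The product of the $\xi_\tau$ generates the same ideal as $\xi$. Therefore
\begin{equation}\label{eq:div}
\xi_\tau^{h_\tau}\ \text{ divides }\
\begin{cases}
\tilde d_1+\cL_\tau\tilde d_2&\text{for }V^{\rcr},\\
\tilde d_1+(\cL_\tau-Z)\tilde d_2&\text{for }V.
\end{cases}
\end{equation}

Fix $\sigma$ and write $j(\tau)=j_\sigma(\tau)$. Then $\varphi^{j(\tau)}$ carries $D_{\tau|K_0}$ to $D_\sigma$. Put
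\[
\Xi=\prod_\tau\bigl([\pi^\flat]^{p^{j(\tau)}}-\tau(\pi)\bigr)^{h_\tau},
\qquad\text{so that}\qquad
w_s(\Xi)=\frac1e\sum_\tau h_\tau\min\{1,p^{j(\tau)}s\}.
\]
By \eqref{eq:div}, $\Xi$ divides $\tilde d_1\wedge\tilde d_2$. The breaks of $w_s(\Xi)$ lie in $(1/q,1]$ and satisfy $\sum s\br_s=a$. Since $\Phi_\wedge(qs)=\Phi_\wedge(s)+a$, formula \eqref{eq:count} leaves no room for other breaks in that interval. Thus $m(s):=\br_s\Phi_\wedge$ vanishes for $s\notin p^{\Z}$, and
\begin{equation}\label{eq:m}
s\,m(s)=\frac1e\sum_{j(\tau)=j}h_\tau\qquad\text{for } s\in p^{-j}q^{\Z},\ 0\leq j<f.
\end{equation}

The next lemma, in the spirit of the Ax--Sen--Tate theorem, says that crystalline periods have nearly orthogonal bases.

\begin{lemma}\label{lem:orth}
Let $W$ be the dual of any 2-dimensional crystalline representation with weights $0<h_\tau$, and fix a stable lattice in $W$. Let $(d,d')$ be a basis of the $\sigma$-part of $D_{\mathrm{cris}}(W)$, and let $1\leq s\leq2$. Then there is $c\in F$ with
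\[
w_s(d\wedge d')\leq w_s(d+cd')+w_s(d')+\Delta .
\]
\end{lemma}

\begin{proof}
The trace of $\phi$ is integral and its determinant has valuation $a$. By Cayley--Hamilton and monotonicity, every non-zero vector $d$ satisfies $\Phi_d(1/q)+a\geq\Phi_d(1)$. By concavity, the slopes of $\Phi_d$ on $[1,\infty)$ lie in $[0,2a]$. Hence $\max_c w_s(d+cd')$ is continuous in $s$, and we may assume that $s\in(1,2)$ is irrational.

Replace $d$ by an element of $d+Fd'$ at which $w_s$ is largest. Work in one factor, on which $G_{K'}$ acts for $K'=KF_0$. Put
\[
\theta=w_s(d\wedge d')-w_s(d)-w_s(d').
\]
We may assume $\theta>1$. Dividing by a coordinate of $d'$ of least valuation, we find $z$ with $w_s(d-zd')=w_s(d)+\theta$. Then $w_s(z)=w_s(d)-w_s(d')$. Since $d$ and $d'$ are invariant,
\begin{equation}\label{eq:nearinv}
w_s(\gamma z/z-1)\geq\theta\qquad(\gamma\in G_{K'}).
\end{equation}

Let $c[x]$ be the leading term of $z$, and let $\rho=v_p(x)$. Then $\rho=\Phi_d'(s)-\Phi_{d'}'(s)$, so $|\rho|\leq2a$. By \eqref{eq:nearinv}, $G_{K'}$ fixes $x$ modulo elements of higher valuation. The action of tame inertia then forces $e\rho\in\Z[1/p]$ (see \cite[\S1]{Se1}).

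If $\rho=0$, the residue of $x$ lies in $\F$, so $z\sim_s c'$ for some $c'\in F$. Then $w_s(d-c'd')>w_s(d)$, contrary to the choice of $d$. Hence $\rho\neq0$, and $v_p(e\rho)\leq\log_p(2|h|)$.

For a suitable integer $i\geq1$ we have $z^i=c^iu^{i\rho}(1+\epsilon)$ with $w_s(\epsilon)>0$. Put $z'=\frac1i\log(1+\epsilon)$. Then
\[
\log(\gamma z/z)=\rho\,\kappa(\gamma)t+\gamma z'-z' .
\]
The left side has $w_s\geq\theta$, by \eqref{eq:nearinv} and because $\theta>1$. Lemma \ref{lem:rings}(c), applied to $-z'/\rho$, gives $\theta\leq v_p(e\rho)+w_s(t)\leq\Delta$.
\end{proof}

\subsection{Comparison}
For a stable lattice $M$ in the dual of $V$ or of $V^{\rcr}$, put
\[
\beta(M)=\min_\sigma b_\sigma(1).
\]

\begin{prop}\label{prop:perturb}
Let $M$ be a stable lattice in the dual $W_0$ of $V^{\rcr}$. If $n=\beta(M)-\ell>0$, then $V$ and $V^{\rcr}$ are congruent modulo $p^n$.
\end{prop}

\begin{proof}
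We have $D\otimes_{K_0}B[1/t]=W_0\otimes B[1/t]$. The operator $N$ acts linearly on this module, and $w_1(Nx)\geq w_1(x)+\beta(M)$.

The dual $W$ of $V$ is $(D\otimes B_{\st})^{\varphi=1,N=0}\cap\Fil^0$. The map $x\mapsto(1+\log u\cdot N)x$ identifies it with
\[
\{x\in W_0\otimes B_e:\ (1+LN)x\in W_0\otimes B_{\dR}^+\},
\]
on which $\gamma$ acts by $\gamma*x=(1+\kappa(\gamma)tN)\gamma x$.

Put $\mathcal E=t^{-h}D\otimes_{K_0}B_{\dR}^+$. It is stable under $N$, and
\[
W_0\otimes B_{\dR}^+\subset\mathcal E\subset t^{-h}W_0\otimes B_{\dR}^+ .
\]
Let $x_0\in M$. Given $x_i\in(W_0\otimes B_e)\cap\mathcal E$, the element $ZNx_i$ lies in $\mathcal E$, and so in $\xi^{-h}W_0\otimes B_{[1,1]}$. By Lemma \ref{lem:rings}(b) there is $x_{i+1}\in W_0\otimes B_e$ with
\[
x_{i+1}+ZNx_i\in W_0\otimes B_{\dR}^+,\qquad w_1(x_{i+1})\geq w_1(x_i)+n .
\]
The first condition shows that $x_{i+1}\in\mathcal E$, so the process continues.

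The sum $x=\sum x_i$ converges in $W_0\otimes t^{-h}B^{\varphi=p^h}$, and $(1+ZN)x\in W_0\otimes B_{[1,1]}$. Also $Nx\in\xi^{-h}W_0\otimes B_{[1,1]}$, so $(L-Z)Nx$ has no pole. Hence $x\in W$.

Applying this to a basis of $M$ gives an $F$-linear map $\iota:W_0\to W$ with $w_1(\iota x_0-x_0)\geq w_1(x_0)+n$. It is an isometry, so it is bijective, and $\iota M=\{x\in W:w_1(x)\geq0\}$. Since $tN$ increases $w_1$ by more than $n$, we have
\[
w_1\bigl(\gamma*\iota x_0-\iota(\gamma x_0)\bigr)\geq n\qquad(x_0\in M).
\]
So $\iota M$ is stable and $\iota$ is equivariant modulo $p^n$. Now take duals.
\end{proof}

\begin{prop}\label{prop:converse}
Let $M$ be a stable lattice in the dual of $V$. Suppose that, modulo $p^n$, it is isomorphic to a stable lattice $M'$ in the dual of a crystalline representation with weights $0<h_\tau$. Then
\[
n\leq\beta(M)+2\Delta+2+v_p(e).
\]
\end{prop}

\begin{proof}
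Identify $M$ and $M'$ as $\cO_F$-modules, so that the two actions agree modulo $p^n$. Fix $\sigma$, an irrational $s\in(1,2)$, and a factor above $\sigma$. By Lemma \ref{lem:orth}, $M'$ has periods $y,y'$ with $w_s(y\wedge y')\leq w_s(y)+w_s(y')+\Delta$. From the identity
\[
(y\wedge y')d_2=(d_2\wedge y')y+(y\wedge d_2)y',
\]
after exchanging $y$ and $y'$ if necessary, we get
\[
w_s(d_2\wedge y)\leq w_s(d_2)+w_s(y)+\Delta .
\]
Write $\tilde d_1=zd_2+z'y$, so that $w_s(z')=\Phi_\wedge(s)-w_s(d_2\wedge y)$.

Let $\gamma\in G_{KF_0}$ act through $M$. Then $\gamma y=y+\epsilon$ with $w_s(\epsilon)\geq n+w_s(y)$. Apply $\gamma$ to the expression for $\tilde d_1$, use \eqref{eq:galois}, and take the wedge with $y$. This gives
\[
\bigl(\kappa(\gamma)t-\gamma z+z\bigr)\,d_2\wedge y=\gamma(z')\,\epsilon\wedge y .
\]
Therefore
\[
w_s\bigl(\kappa(\gamma)t-\gamma z+z\bigr)\geq n+\Phi_\wedge(s)+2w_s(y)-2w_s(d_2\wedge y)\geq n-b_\sigma(s)-2\Delta .
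\]
By Lemma \ref{lem:rings}(c), $n\leq b_\sigma(s)+2\Delta+w_s(t)+v_p(e)$. Let $s\to1$, and note that $w_1(t)\leq2$.
\end{proof}

\section{An explicit estimate for the monodromy operator}\label{sec:explicit}

\subsection{The lower bound}

\begin{prop}\label{prop:lower}
Let $\lambda=\min_\tau(-v_p(\cL_\tau))-\delta_K|h|$. Every stable lattice $M$ in the dual of $V^{\rcr}$ satisfies
\[
\beta(M)\geq\lambda-H-\Delta-\tfrac12 .
\]
If $\cL_\tau$ depends only on $\tau|_{K_0}$, the term $\delta_K|h|$ may be omitted.
\end{prop}

\begin{proof}
Choose $\sigma$ with $b_\sigma(1)=\beta(M)$, and write $b=b_\sigma$ and $\beta=\beta(M)$. For $c\in F$ put $b^c=2\Phi_{d_1+cd_2}-\Phi_\wedge$. The breaks of $b$ and of $b^c$ at $s$ are at least $-m(s)$. In particular these functions are concave between consecutive powers of $p$.

The ultrametric inequality gives
\begin{equation}\label{eq:ultra}
b^c\geq\min\{b^{c'},\ b+2v_p(c-c')\},
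\end{equation}
with equality wherever the two terms differ. Since $\phi(d_1+qcd_2)=q\alpha(d_1+cd_2)$, we also have $b^{qc}(qs)=b^c(s)+f$.

\emph{Step 1: we show that $b^0(1)\leq\beta-2\lambda$.} By \eqref{eq:period} and the choice of $\sigma$, we have $b(p)\geq\beta-1$ and $b(1/p)\geq\beta+1$. Concavity gives $b'(1^+)\geq-1/(p-1)$ and $b'(1^-)\leq-p/(p-1)$. So $\br_1b<0$, and hence $\br_1\Phi_{d_2}<m(1)/2$.

There is a polynomial $P$ in $[\pi^\flat]$, with coefficients in $F$, such that $w_1(P)\geq\lambda$ and $P\equiv\cL_\tau^{-1}$ modulo $\xi_\tau^{h_\tau}$ for all $\tau$ above $\sigma$. To see this, rescale the variable so that the interpolation nodes $x_\tau$ are units. Their differences have valuation at most $\delta_K$. So the Taylor coefficients of $\prod_{\tau'\neq\tau}(x-x_{\tau'})^{-h_{\tau'}}$ at $x_\tau$, in degrees below $h_\tau$, have valuation at least $-\delta_K|h|$. The same bound then holds for the coefficients of the Hermite interpolation idempotents. If the $\cL_\tau$ above $\sigma$ are equal, we take $P$ constant and lose nothing.

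By \eqref{eq:div}, $d_2+Pd_1$ is divisible by the product of the $\xi_\tau^{h_\tau}$ above $\sigma$, so its break at $1$ is at least $m(1)$. Hence we cannot have $d_2\sim_1d_2+Pd_1$. This forces $\lambda+\Phi_{d_1}(1)\leq\Phi_{d_2}(1)$, which is the claim.

\emph{Step 2: we choose a test vector.} Put $s_*=2q/(q+1)\in(1,2)$ and $\beta_*=b(s_*)$. Concavity on $[1,p]$ gives $\beta_*\geq\beta-1$. By Lemma \ref{lem:orth} there are $c_1,c_*\in F$ with
\[
b^{c_1}(1)\geq-\beta-2\Delta,\qquad b^{c_*}(s_*)\geq-\beta_*-2\Delta .
\]
By Step 1 and \eqref{eq:ultra},
\[
\beta-2\lambda\geq\min\{-\beta-2\Delta,\ \beta+2v_p(c_1)\}.
\]
So either $\beta\geq\lambda-\Delta$ or $v_p(c_1)\leq-\lambda$. In the first case we are done, because $H>0$. Assume the second.

Let $R>\beta_*+1+\Delta$ be rational. After enlarging $F$, we can choose $c$ with
\[
v_p(c-c_*)\geq-R,\qquad v_p(c-c_1)\leq-R,\qquad v_p(c-qc_1)\leq-R .
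\]
By \eqref{eq:ultra}, $b^c(s_*)\geq\beta_*-2R$.

Since $R>\beta+\Delta$, we have $b(1)+2v_p(c-c_1)<b^{c_1}(1)$. As $b(q)=\beta-f$ and $b^{qc_1}(q)=b^{c_1}(1)+f$, we also have $b(q)+2v_p(c-qc_1)<b^{qc_1}(q)$. Hence
\begin{equation}\label{eq:ends}
b^c=b+2v_p(c-c_1)\ \text{ near }1,\qquad b^c=b+2v_p(c-qc_1)\ \text{ near }q .
\end{equation}
One of these two valuations is at most $v_p((q-1)c_1)\leq-\lambda$, and the other is at most $-R$. So
\[
b^c(1)+b^c(q)\leq2\beta-f-2R-2\lambda .
\]

\emph{Step 3: we bound $b^c(s_*)$ from both ends of $[1,q]$.} By \eqref{eq:ends} and the lower bound on breaks,
\begin{align*}
b^c(s_*)&\leq b^c(1)+(s_*-1)\,b'(1^+),\\
b^c(s_*)&\leq b^c(q)-(q-s_*)\,b'(q^-)+\sum_{s_*<s<q}(s-s_*)\,m(s).
\end{align*}
Now $b'(1^+)=q\,b'(q^+)$, and $s_*$ was chosen so that $q(s_*-1)=q-s_*$. So the two derivative terms add up to $-(q-s_*)\br_qb$, which is at most $(q-s_*)m(q)$. By \eqref{eq:m},
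\[
\sum_{1<s\leq q}(s-s_*)\,m(s)=\frac1e\sum_\tau\Bigl(1-\frac{2p^{j(\tau)}}{q+1}\Bigr)h_\tau=2H_\sigma .
\]
Adding the two inequalities and using Step 2, we obtain
\[
2\beta_*-4R\leq2\beta-f-2R-2\lambda+2H_\sigma .
\]
That is, $\beta\geq\lambda-H_\sigma+f/2-(R-\beta_*)$. Let $R$ decrease to $\beta_*+1+\Delta$.
\end{proof}

\subsection{Aligned filtrations}
Assume now that $V$ is aligned at $\sigma$, and put $d=d_1+\cL d_2\in D_\sigma$. For each $\tau$, the map $\varphi^{j(\tau)}$ carries $d_1+\cL_\tau d_2$ to a multiple of $d$. We have
\begin{equation}\label{eq:phid}
\phi d=\alpha\bigl(qd+(1-q)\cL d_2\bigr),\qquad
\phi^{-1}d=(q\alpha)^{-1}\bigl(d-(1-q)\cL d_2\bigr).
\end{equation}

\begin{lemma}\label{lem:gap}
Suppose that $\br_s\Phi_d\geq m(s)$ for $1/q<s\leq1$. Then
\[
\Phi_d(1)\geq\Phi_{\cL d_2}(1)+H_\sigma-f/2 .
\]
The same holds if each $\tilde d$ is replaced by its pairing with a fixed non-zero vector of the dual of $W$.
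\end{lemma}

\begin{proof}
Let $\nu=\min\{\Phi_d(1),\Phi_{\cL d_2}(1)\}$. By \eqref{eq:phid},
\[
\Phi_d(q)\geq\nu+\frac{a-f}2,\qquad \Phi_d(1/q)\geq\nu-\frac{a+f}2 .
\]
Compare $\Phi_d$ with its chord on $[1/q,q]$, discarding the breaks in $(1,q)$. With \eqref{eq:m}, this gives
\begin{align*}
\Phi_d(1)&\geq\frac{q\,\Phi_d(1/q)+\Phi_d(q)}{q+1}+\sum_{1/q<s\leq1}\frac{qs-1}{q+1}\,m(s)\\
&\geq\nu-\frac{(q-1)a}{2(q+1)}-\frac f2+\frac{qa-r_\sigma/e}{q+1}
\ =\ \nu+H_\sigma-\frac f2 .
\end{align*}
Since $H_\sigma>f/2$, it follows that $\nu=\Phi_{\cL d_2}(1)$.

The argument uses only concavity and \eqref{eq:phid}, so it applies to the pairings. The pairing with $\tilde d$ is non-zero because $d$ generates $D$ under $\varphi$.
\end{proof}

\begin{prop}\label{prop:upper}
Every stable lattice $M$ in the dual of $V$ satisfies
\[
\beta(M)\leq\max\{\ell,\ -v_p(\cL)-H_\sigma+f/2\}.
\]
\end{prop}

\begin{proof}
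Let $\sigma'$ be any embedding of $K_0$. Let $d'=d_1+\cL_\tau d_2\in D_{\sigma'}$, which is the same vector for all $\tau$ above $\sigma'$. Since $\Phi_\wedge\geq\Phi_{d'}+\Phi_{d_2}$, we have
\begin{equation}\label{eq:bupper}
b_{\sigma'}(1)\leq\Phi_{d_2}(1)-\Phi_{d'}(1).
\end{equation}
If the right side is at most $\ell$ for some $\sigma'$, we are done.

Otherwise $\tilde d'\sim_1\tilde d'-Zd_2$ for every $\sigma'$. By \eqref{eq:div}, the break of $\Phi_{d'}$ at $1$ is then at least $\frac1e\sum h_\tau$, the sum being over $\tau$ above $\sigma'$. Transporting these breaks to $D_\sigma$ by powers of $\varphi$ gives the hypothesis of Lemma \ref{lem:gap}. Now combine that lemma with \eqref{eq:bupper} for $\sigma'=\sigma$.
\end{proof}

\section{Congruences and reductions}\label{sec:reductions}

\subsection{The crystalline reduction}
We keep the assumption that $V$ is aligned at $\sigma$. Put $r=r_\sigma$ and $\rho=r/(e(q^2-1))$, and assume that $\F\supset\F_{q^2}$.

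\begin{prop}\label{prop:reduction}
There is a stable lattice $T\subset V^{\rcr}$ whose reduction is $\Ind_{G_{K_2}}^{G_K}(\omega_{2f}^r\mu)$, with $\mu$ unramified. For the dual lattice,
\[
b_\sigma(1)=-v_p(\cL)-H_\sigma+f/2 .
\]
\end{prop}

\begin{proof}
For $x\in V^{\rcr}$, put $y=\langle x,d\rangle\in B^+\otimes_{K_0,\sigma}F$. The map $x\mapsto y$ is injective and $G_K$-equivariant. Let $x\neq0$. By \eqref{eq:div} we can write $y=\Xi y'$, so Lemma \ref{lem:gap} applies.

By that lemma, the terms involving $d_2$ dominate in \eqref{eq:phid} for $s$ near $1$. For such $s$,
\begin{equation}\label{eq:twostep}
\phi y\sim_s-q\alpha^2\,\phi^{-1}y .
\end{equation}
In particular $w_{qs}(y)=w_{s/q}(y)+a$. Apply \eqref{eq:count} with $Q=q^2$ and $s_0$ slightly larger than $1/q$. The breaks of $\Xi$ already account for the total $a$. So $w_s(y')$ is affine on $(1/q,q+\epsilon)$ for some $\epsilon>0$, and $y'$ has a single leading term there.

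For $s>1$ we have $\Xi\sim_s\Xi_0$, where $\Xi_0=\prod_\tau(-\tau(\pi))^{h_\tau}$. For $s<p/q$ we have $\Xi\sim_s[\pi^\flat]^r$. Let $c[z]$ be the leading term of $y$ on $(1,q+\epsilon)$. Taking $s$ slightly larger than $1$ in \eqref{eq:twostep} gives
\begin{equation}\label{eq:lang}
\phi^2z\equiv\zeta\,(\pi^\flat)^rz
\end{equation}
modulo terms of higher valuation. Here $\zeta\in\F^\times$ is the residue of $-q\alpha^2/\Xi_0$, and is independent of $x$. In particular $v_p(z)=\rho$.

Let $\mathrm{gr}^\rho$ be the space of elements of $C^\flat$ of valuation $\geq\rho$, modulo those of valuation $>\rho$. Let $U\subset\mathrm{gr}^\rho\otimes_{\F_q,\sigma}\F$ be the set of solutions of \eqref{eq:lang}. By Lang's theorem, $U$ is free of rank one over $\F_{q^2}\otimes_{\F_q}\F$. The group $G_K$ acts semi-linearly on $U$, so $U$ is induced from a character of $G_{K_2}$. Inertia acts on $\mathrm{gr}^\rho$ through the $r$-th power of the tame character of $\pi^{1/(q^2-1)}$. Hence $U\cong\Ind(\omega_{2f}^r\mu)$ with $\mu$ unramified.

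Let $T$ be the set of $x$ with $w_s(y)\geq s\rho$ for $1<s<q$. It is a stable lattice, and taking leading terms embeds its reduction in $U$. Both spaces have dimension $2$ over $\F$, so they are isomorphic.

For the last assertion, choose a basis of $T$ whose leading terms are $z$ and $\vartheta z$, where $z$ generates $U$ and $\vartheta\in\F_{q^2}\setminus\F_q$. For $s$ slightly larger than $1$, we have $\Phi_d(s)=s\rho$ and $\Phi_{\phi d}(s)=qs\rho$. The leading coefficient of $d\wedge\phi d$ is $(\vartheta^q-\vartheta)z\phi(z)$, which is non-zero. So $w_s(d\wedge\phi d)=\Phi_d(s)+\Phi_{\phi d}(s)$.

By \eqref{eq:phid}, it follows that $\Phi_\wedge=\Phi_d+\Phi_{d_2}$ and $\Phi_{d_2}=\Phi_{\phi d}-v_p(\alpha\cL)$ for these $s$. Letting $s\to1$,
\[
b_\sigma(1)=(q-1)\rho-\frac{a-f}2-v_p(\cL)=-v_p(\cL)-H_\sigma+\frac f2 .\qedhere
\]
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:main}]
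Choose any stable lattice $M$ in the dual of $V^{\rcr}$. We have $\ell\leq\log_p|h|$ and $\Delta\leq\log_p|h|+4$. So Proposition \ref{prop:lower} gives $\beta(M)-\ell\geq n$, and Proposition \ref{prop:perturb} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:aligned}]
Part (a) is Proposition \ref{prop:reduction}. For part (b), combine Propositions \ref{prop:converse} and \ref{prop:upper} with the bounds on $\ell$ and $\Delta$ just stated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Qp}]
Here $H=\frac{k-1}2-\frac{k-1}{p+1}$. The hypothesis on $(p,k)$ says exactly that $H>1/2$, so $V_{k,\cL}$ is aligned. The lattice dual to that of Proposition \ref{prop:reduction} satisfies
\[
\beta(M)-\ell=-v_p(\cL)-H+\tfrac12-\lfloor\log_p(k-2)\rfloor=-v_p(\cL)-b_k .
\]
Proposition \ref{prop:perturb} gives the congruence.

The reduction is the semi-simplification of $\Ind(\omega_2^{k-1}\mu)$, and $\mu$ is determined by the determinant. That determinant is the $(k-1)$-st power of the cyclotomic character modulo $p$. This is also the determinant of $\Ind(\omega_2^{k-1}\chi)$, so $\mu=\chi$.
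\end{proof}

\end{document}
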